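\documentclass[letterpaper]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Up}{\Upsilon}
\newcommand{\id}{\operatorname{id}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\Gs}{G_-^{\rm symm}}

\begin{document}

\title[Almost complex connections with prescribed paths]
{Almost complex connections with prescribed paths:
a short proof and a correction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{53C15, 53C05, 53A20}
\keywords{almost complex connections, projective structures, torsion}

\begin{abstract}
Gover and Nurowski found a tensor that vanishes exactly when the paths
of a projective structure are those of an almost complex connection.
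We give a short proof of their theorem. It rests on one identity,
which shows that the tensor can be computed from any connection with
the given paths, whatever its torsion. The proof also lists all the
almost complex connections with these paths. The original statement
asserts in addition that they all have the same parametrised
geodesics. This is false: a free 1-form is missing from the
classification. We supply it, and identify it with a trace of the
torsion.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Consider a manifold $M$ of dimension $n=2m\geq 2$ carrying an almost
complex structure $J$. An affine connection is {\em almost complex} if
$J$ is parallel, and the {\em paths} of a connection are its
unparametrised geodesics. A {\em projective structure} $p$ is the
class of all torsion free connections having the same paths as a given
one. One may ask whether the paths of $p$ are also those of an almost
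complex connection, which is allowed to have torsion.

This is answered by the main projective result of Gover and Nurowski
\cite[Theorem 5.10 and Corollary 5.7]{GN}. From $(M,J,p)$ they build a
tensor $\Gs$, a preferred connection $\nabla^p\in p$, and an almost
complex connection $\nabla^{JP}$; all three are defined below. Their
assertions are these.
\begin{itemize}
\item[(A)] An almost complex connection with the paths of $p$ exists
  if and only if $\Gs=0$. In that case $\nabla^{JP}$ is one, and it
  has the geodesics of $\nabla^p$.
\item[(B)] Every such connection has the geodesics of $\nabla^p$, and
  equals $\nabla^{JP}+\frac12T$ with $T$ skew and anti-Hermitian.
\end{itemize}
The purpose of this note is to give a simpler proof. We prove (A) in
full. We do not prove (B) as it stands, because it is false, already
on flat $\mathbb{C}^m$. We prove instead that the general solution is
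$\nabla^{JP}+\Up\otimes\id+\frac12T$, with $\Up$ an arbitrary 1-form
and $T$ skew and complex bilinear, and that the conclusions of (B)
hold precisely when $\Up=0$.

The only earlier proof of (A) known to us is that of \cite{GN}. It
starts from $\nabla^p$ and a description of all almost complex
connections. A solution with the geodesics of $\nabla^p$ is treated by
splitting an unknown difference tensor into types and comparing two
equations for its components. A second argument then deals with other
parametrisations. We need none of these steps. We show that $\Gs$ is
the same for all connections with the same paths, with or without
torsion. As it is linear in $\nabla J$, it vanishes if one of these
connections is almost complex.

The ingredients have precedents. The tensor $G$ and the formula for
the connection used for existence are taken from \cite{GN}; the
averaging over $J$ by which we verify that formula goes back to
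Libermann and Lichnerowicz, see \cite{Gau}. The right hand side of our
key identity \eqref{key} comes from the Nijenhuis expression on
replacing the Lie bracket by the symmetric product
$\nabla_XY+\nabla_YX$. For Levi-Civita connections this is known as
the associated Nijenhuis tensor \cite{GB,Manev}. It governs the
existence of metric almost complex connections with totally skew
torsion, see \cite{Manev} and cf.\ \cite[Theorem 10.1]{FI}. The
symmetric product is used to study geodesics in \cite{Lewis}, and the
change $\nabla\mapsto\nabla+\Up\otimes\id$ is classical \cite{Eis}.
Our contribution is to observe that together these make the
projective theorem almost immediate.

Section \ref{aff} treats an arbitrary affine connection on $(M,J)$.
Proposition \ref{inv} gives the invariance just described, and
Proposition \ref{con} gives an almost complex connection. In Section
\ref{proj} these yield Theorem \ref{main}, which is (A) together with
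the corrected form of (B), and the proof ends there. The only result
it quotes is Weyl's description of connections with the same paths,
which is also the starting point in \cite{GN}. The rest of the note
concerns the correction. Corollary \ref{tor} gives a torsion condition
equivalent to the conclusions of (B), and Section \ref{ex} gives the
counterexample.

\subsection{Conventions}
Everything is smooth, $X$ and $Y$ stand for arbitrary vector fields,
and geodesics are parametrised. Connections may have torsion unless
they are said to lie in $p$. We write $\nabla+\Up\otimes\id$ for the
connection $\nabla_XY+\Up(X)Y$. The Hermitian and anti-Hermitian parts
of a $(1,2)$ tensor $H$ are
$$
H_\pm(X,Y):=\tfrac12\big(H(X,Y)\pm H(JX,JY)\big),
$$
and $H^{\rm symm}$ is its symmetric part, which is determined by the
values $H(X,X)$. All references to \cite{GN}, including the
correction, are to its arXiv version.

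\section{Affine connections on an almost complex manifold}\label{aff}

\subsection{Paths}
Two connections $\nabla$, $\nabla'$ have the same geodesics if and
only if $\nabla'_XX=\nabla_XX$ for all $X$. By Weyl's classical result
\cite{Weyl}, they have the same paths if and only if
\begin{equation}\label{weyl}
\nabla'_XX=\nabla_XX+\Up(X)X\qquad\mbox{for all } X,
\end{equation}
for some 1-form $\Up$. This is usually stated for torsion free
connections. The general case follows because subtracting half the
torsion from a connection does not alter $\nabla_XX$; see also
\cite[Proposition 2.3]{SRV}.

\subsection{An invariant of the paths}
For any connection $\nabla$ on $(M,J)$ put, as in \cite{GN},
\begin{equation}\label{G}
G(X,Y):=\tfrac12(\nabla_YJ)JX
=-\tfrac12\big(\nabla_YX+J\nabla_Y(JX)\big).
\end{equation}
The second expression gives
\begin{equation}\label{key}
4G_-(X,X)=\nabla_{JX}(JX)-\nabla_XX
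-J\big(\nabla_X(JX)+\nabla_{JX}X\big).
\end{equation}

\begin{proposition}\label{inv}
Connections with the same paths have the same tensor $\Gs$.
\end{proposition}
\begin{proof}
Since $\nabla_XY+\nabla_YX=\nabla_{X+Y}(X+Y)-\nabla_XX-\nabla_YY$, the
right hand side of \eqref{key} depends only on the map
$X\mapsto\nabla_XX$. So if \eqref{weyl} holds then $\nabla'$ and
$\nabla+\Up\otimes\id$ have the same $\Gs$. But adding
$\Up\otimes\id$ to $\nabla$ does not change $\nabla J$, and hence does
not change $G$.
\end{proof}

\subsection{An almost complex connection}
Again following \cite{GN}, we associate to $\nabla$ the connection
\begin{equation}\label{D}
D_XY:=\nabla_XY+G(Y,X)-G_+(X,Y).
\end{equation}

\begin{proposition}\label{con}
$D$ is almost complex, and $D_XX=\nabla_XX+G_-(X,X)$.
\end{proposition}
\begin{proof}
The formula holds because $G-G_+=G_-$. Differentiating $J^2=-\id$
shows that $\nabla_YJ$ anticommutes with $J$, so $G(JX,Y)=-JG(X,Y)$.
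Fix $X$ and set $f(Y):=\nabla_XY-G(X,Y)$. Then, by \eqref{G},
\begin{align*}
2D_XY&=\big(\nabla_XY-J\nabla_X(JY)\big)-\big(G(X,Y)-JG(X,JY)\big)\\
&=f(Y)-Jf(JY).
\end{align*}
Hence $2D_X(JY)=f(JY)+Jf(Y)=2JD_XY$.
\end{proof}

\section{Projective structures}\label{proj}

\subsection{Existence and classification}
No preferred member of $p$ is needed to state or to prove the main
result.

\begin{theorem}\label{main}
Let $p$ be a projective structure on $(M,J)$. Choose any
$\nabla\in p$, and form $G$ and $D$ by \eqref{G} and \eqref{D}.
\begin{itemize}
\item[(i)] The tensor $\Gs$ does not depend on the choice of $\nabla$.
  It vanishes if and only if some almost complex connection has the
  paths of $p$.
\item[(ii)] If $\Gs=0$, the almost complex connections with the paths
  of $p$ are exactly
  \begin{equation}\label{all}
  \nabla'_XY=D_XY+\Up(X)Y+\tfrac12T(X,Y),
  \end{equation}
  where $\Up$ is a 1-form and $T$ is a skew, complex bilinear (hence
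  anti-Hermitian) tensor. Here $\nabla'$ determines $\Up$ and $T$,
  and it has the geodesics of $\nabla$ if and only if $\Up=0$.
\end{itemize}
\end{theorem}
\begin{proof}
(i) By Proposition \ref{inv} we may compute $\Gs$ from any connection
with the paths of $p$, and an almost complex one gives zero.
Conversely, if $\Gs=0$ then, by Proposition \ref{con}, $D$ is almost
complex and $D_XX=\nabla_XX$.

(ii) Any connection \eqref{all} is therefore almost complex and
satisfies \eqref{weyl} with the same $\Up$. So it has the paths of
$p$, and the last sentence of (ii) follows. Conversely let $\nabla'$
be almost complex with the paths of $p$. Take $\Up$ from \eqref{weyl}
and define $T$ by \eqref{all}. Then $T(X,X)=0$, so $T$ is skew. Also
$T(X,JY)=JT(X,Y)$, since the other three terms of \eqref{all} have
this property. Being skew, $T$ is then complex linear in both
arguments.
\end{proof}

\subsection{The preferred parametrisation}
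We now pass to the normalisation used in \cite{GN}. Let
$(\dv^\nabla\!J)(Y)$ be the trace of $X\mapsto(\nabla_XJ)Y$. By
\eqref{weyl} the members of $p$ are the connections
$\widehat\nabla_XY=\nabla_XY+\alpha(X)Y+\alpha(Y)X$, with $\alpha$ a
1-form. For these
$(\widehat\nabla_XJ)Y=(\nabla_XJ)Y+\alpha(JY)X-\alpha(Y)JX$, and as
$\tr J=0$ we get
\begin{equation}\label{div}
(\dv^{\widehat\nabla}\!J)(Y)=(\dv^\nabla\!J)(Y)+n\,\alpha(JY).
\end{equation}
So exactly one member of $p$ has $\dv J=0$. This is the connection
$\nabla^p$ of \cite{GN}, and $\nabla^{JP}$ is by definition the
connection $D$ formed from it. Thus Theorem \ref{main} with
$\nabla=\nabla^p$ is (A) together with the corrected form of (B). With
this choice the 1-form $\Up$ can be read off from the torsion.

\begin{corollary}\label{tor}
Let $\nabla'$ be an almost complex connection with the paths of $p$,
and let $\tau$ be its torsion. The following are equivalent:
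\begin{itemize}
\item[(a)] $\nabla'$ has the geodesics of $\nabla^p$;
\item[(b)] $\nabla'=\nabla^{JP}+\frac12T$ with $T$ skew and
  anti-Hermitian;
\item[(c)] $\tr\tau_+(X,\cdot)=0$ for all $X$.
\end{itemize}
\end{corollary}
\begin{proof}
Write $\nabla'$ as in \eqref{all}, with $\nabla=\nabla^p$. Each of (a)
and (b) is equivalent to $\Up=0$. Splitting $\nabla'-\nabla^p$ into
its symmetric and skew parts gives
$$
\nabla'_XY=\nabla^p_XY+\tfrac12\big(\Up(X)Y+\Up(Y)X\big)
+\tfrac12\tau(X,Y).
$$
Using \eqref{div}, the equation $\dv^{\nabla'}\!J=0$ now reads
$$
n\Up(JY)+\tr\tau(\cdot,JY)-\tr J\tau(\cdot,Y)=0 .
$$
Put $Y=JX$. Since $\tau$ is skew and $\tr(JA)=\tr(AJ)$, we obtain
$$
n\Up(X)=\tr\tau(X,\cdot)+\tr\tau(JX,J\cdot)=2\tr\tau_+(X,\cdot).
$$
So (c) is also equivalent to $\Up=0$.
\end{proof}

\section{An example}\label{ex}

By Theorem \ref{main}, assertion (B) fails on every $(M,J,p)$ with
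$\Gs=0$. Here is an instance that can be checked directly. Take
$M=\mathbb{R}^{2m}$ with constant $J$, and let $p$ be the class of the
standard flat connection $\nabla$. Then $\nabla J=0$, so
$\nabla^p=\nabla^{JP}=\nabla$. The connection
$$
\nabla'_XY:=\nabla_XY+dx^1(X)\,Y
$$
is almost complex. Its parametrised geodesics are those of
$$
\nabla_XY+\tfrac12\big(dx^1(X)\,Y+dx^1(Y)\,X\big),
$$
which is a member of $p$. So $\nabla'$ satisfies the hypotheses of
\cite[Theorem 5.10]{GN}. However $\nabla'-\nabla^{JP}$ is not skew,
and the curve $t\mapsto(\log t,0,\dots,0)$, $t>0$, is a geodesic of
$\nabla'$ but not of $\nabla^p$.

\begin{remark}
The error in \cite{GN} lies in the last step of the proof. There
$\Up=0$ is deduced from the complex linearity of
$$
X\mapsto\Up(Y)X+\Up(X)Y+T(X,Y),
$$
for some skew $T$ and all $Y$, by setting $Y=JX$. The term $JT(X,JX)$
is omitted in that calculation. For $T(X,Y)=\Up(Y)X-\Up(X)Y$ the map
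is $2\Up(Y)\id$, which is complex linear for every $\Up$. The same
step is used in \cite{GN} to obtain the necessity of $\Gs=0$ for
general parametrisations, so Proposition \ref{inv} also closes a gap
in the proof of (A).
\end{remark}

\end{document}
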